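\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ud}{U^\dagger}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hur}{H^{\bullet,\leq}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Finite $\boldsymbol{N}$ precursors of the free cumulants\\ by polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lacroix and Zuber on the finite $N$ precursors of free cumulants, a family of invariant polynomials defined as coefficients of the HCIZ integral. Polarising their definition gives the joint moments of the entries of a randomly rotated matrix. Additivity, the Wick property and the moment-cumulant relation are read off from this one formula. The large $N$ limit and the expansion in monotone Hurwitz numbers then both come from counting the transpositions that merge two cycles of a permutation. This proves seven of the nine points of the theorem without any representation theory. The other two take a few lines of textbook character theory. Neither the Weingarten integration formula nor any asymptotic result on the HCIZ integral is used.

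\medskip
\noindent\textit{Keywords}: free cumulants, HCIZ integral, polarisation, monotone Hurwitz numbers\\
\textit{Mathematics Subject Classification}: 05E05, 46L54, 15B52, 60B20
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Free cumulants and their precursors}

Free cumulants are the quantities that add up when two free random variables are summed \cite{Spe}. They enter random matrix theory because independently rotated matrices become free as their size grows \cite{Voi}. For a complex $N\times N$ matrix $A$, put $m_n(A)=\frac1N\Tr A^n$. The free cumulants $\kappa_n(A)$ are the polynomials in these moments determined recursively by
\begin{equation}\label{eq:free}
m_n=\sum_{\alpha=(\alpha_1,\dots,\alpha_\ell)\,\vdash\, n}\NC(\alpha)\,\kappa_{\alpha_1}\cdots\kappa_{\alpha_\ell}\,,
\end{equation}
where $\NC(\alpha)$ counts the non-crossing partitions of $\{1,\dots,n\}$ with block sizes $\alpha_1,\dots,\alpha_\ell$.

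At finite $N$, the Haar average of $\kappa_n(A+UB\Ud)$ differs in general from $\kappa_n(A)+\kappa_n(B)$. Capitaine and Casalis \cite{CC06} found corrected polynomials for which equality holds. Lacroix and Zuber \cite{LZ} recognised them as coefficients of the Harish-Chandra--Itzykson--Zuber (HCIZ) integral, named them \emph{precursors}, and collected their properties in a theorem with nine points.

We prove that theorem directly from the definition. The definition prescribes the moments of $\Tr(UA\Ud B)$ for every $B$, so it already prescribes the joint moments of the entries of $UA\Ud$. Once these are written down, what remains is a linear system on the symmetric group.

\subsection{Statement of the theorem and plan of the paper}

Write $A^U=UA\Ud$, and let $\langle\,\cdot\,\rangle=\int_{\U(N)}DU\,(\cdot)$ be the average for the Haar probability measure. The HCIZ integral is
\[
Z(A,B;z)=\bigl\langle \exp\bigl(Nz\Tr(A^UB)\bigr)\bigr\rangle .
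\]
For a partition $\alpha\vdash n$ with $\ell(\alpha)$ parts, let $p_\alpha(B)=\prod_i\Tr B^{\alpha_i}$, and let $\Cl_\alpha\subset S_n$ be the class of permutations of cycle type $\alpha$. The remaining notation is gathered in Section~\ref{sec:not}.

\begin{definition}[\cite{LZ}]
The precursors $K_\alpha$, for $\alpha\vdash n$ and $1\le n\leq N$, are the coefficients in
\begin{equation}\label{eq:def}
Z(A,B;z)=1+\sum_{n=1}^N z^n\sum_{\alpha\vdash n}\frac{N^{\ell(\alpha)}|\Cl_\alpha|}{n!}\,K_\alpha(A)\,p_\alpha(B)+O(z^{N+1})\,.
\end{equation}
We write $K_n$ for $K_{(n)}$ and leave the dependence on $N$ implicit.
\end{definition}

The points below are numbered as in \cite[Theorem 1]{LZ}.

\begin{theorem}\label{thm:main}
Let $1\le n\leq N$, let $\alpha\vdash n$ have $\ell$ parts, and let $\sigma\in\Cl_\alpha$.
\begin{enumerate}
\item $K_\alpha$ is a conjugation-invariant homogeneous polynomial of degree $n$.

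\item In terms of Schur and Newton polynomials,
\[
K_\alpha=\frac1{N^{\ell}}\sum_{\lambda\vdash n}\frac{\chi_\lambda(\alpha)}{C_\lambda}\,s_\lambda
=N^{n-\ell}\sum_{\tau\in S_n}\Wg(\sigma\tau^{-1})\,p_\tau\,.
\]
For the one-part partition, only the hooks $\lambda^{(q)}=(n-q,1^q)$ contribute:
\[
K_n=\frac1N\sum_{q=0}^{n-1}\frac{(-1)^q}{C_{\lambda^{(q)}}}\,s_{\lambda^{(q)}}\,,\qquad
C_{\lambda^{(q)}}=\frac{(N+n-q-1)!}{N^n\,(N-q-1)!}\,.
\]

\item For all $A$ and $B$, $\ \bigl\langle K_n(A+B^U)\bigr\rangle=K_n(A)+K_n(B)$.

\item If all the moments of a sequence $(A_N)$ converge as $N\to\infty$, then
\[
K_\alpha(A_N)=\kappa_{\alpha_1}(A_N)\cdots\kappa_{\alpha_\ell}(A_N)+O(N^{-2})\,.
\]

\item On every $N\times N$ matrix, $K_\alpha$ is the sum of the absolutely convergent series
\[
K_\alpha=\frac1{|\Cl_\alpha|}\sum_{g\geq1-\ell}N^{2(1-\ell-g)}\sum_{\beta\vdash n}(-1)^{\ell+\ell(\beta)}\,\Hur_g(\alpha,\beta)\,m_\beta\,,
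\]
where the $\Hur_g$ are the disconnected weakly monotone double Hurwitz numbers.

\item Conversely, if $P_g(\beta)$ counts the permutations of cycle type $\beta$ and genus $g$, then
\[
m_n=\sum_{g\geq0}N^{-2g}\sum_{\beta\vdash n}P_g(\beta)\,K_\beta\,,\qquad\text{and}\qquad P_0(\beta)=\NC(\beta)\,.
\]

\item $K_n(A)$ is the coefficient of $x^n$ in
\[
\mathcal K(A;x)=\frac1N\Bigl\langle e^{N\Tr(A\Ud)}\,\Tr\frac1{1-xU}\Bigr\rangle\,,\qquad |x|<1\,.
\]
For $(A_N)$ as in point 4, the power series $(\mathcal K(A_N;x)-1)/x$ converges to the Voiculescu transform $\mathcal R(x)=\sum_{k\geq1}\bigl(\lim_N\kappa_k(A_N)\bigr)x^{k-1}$.

\item Let $A$ be a GUE matrix, with density proportional to $\exp(-N\Tr A^2/2v^2)$. Then $\E\,K_\alpha(A)=v^n$ if $\alpha=(2,\dots,2)$, and $\E\,K_\alpha(A)=0$ otherwise. In particular $\E\,K_n(A)=\delta_{n,2}\,v^2$.

\item For every $A$,
\[
\bigl\langle A^U_{1\sigma(1)}\cdots A^U_{n\sigma(n)}\bigr\rangle=N^{\ell-n}K_\alpha(A)\,.
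\]
If $A$ is random with a $\U(N)$-invariant law, then $\E\,(A_{1\sigma(1)}\cdots A_{n\sigma(n)})=N^{\ell-n}\,\E\,K_\alpha(A)$ whenever the product on the left is integrable.
\end{enumerate}
\end{theorem}

\begin{remark}
The convergence in point 7 is coefficient by coefficient, as in \cite{LZ}. Under these hypotheses $\mathcal R$ may have zero radius of convergence. If the spectra are uniformly bounded, the convergence is also uniform near $x=0$. This supplement is proved in Appendix~\ref{app}, which is not needed for the theorem.
\end{remark}

In Section~\ref{sec:entries} we polarise \eqref{eq:def}, deduce points 9, 1, 3 and 8, and obtain a linear system expressing moments through precursors. In Section~\ref{sec:top} we specialise this system, take its limit and invert it, which gives points 6, 4 and 5. Characters appear only in Section~\ref{sec:char}, for points 2 and 7.

\subsection{A short review of earlier proofs}

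Several routes to parts of Theorem~\ref{thm:main} are known, and we borrow from them as follows.

\begin{itemize}
\item Lacroix and Zuber \cite{LZ} start from the character and Weingarten expansions of $Z$. For point 4 they quote the planar limit of \cite{IZ} and the $1/N$ expansion of $\log Z$. For point 5 they quote the theorem of Goulden, Guay-Paquet and Novak \cite{GGPN}. Point 6 is then reached through an inversion relation between weakly and strictly monotone Hurwitz numbers \cite{BCGLS} and a bijection. We need none of these results. We prove point 6 before point 5, by a single contraction of indices.

\item The closest work is that of Capitaine and Casalis \cite{CC06,CC08}, continued by Gabriel \cite{Gab} and by C\'ebron, Dahlqvist and Gabriel \cite[Section 5.2]{CDG}. There the cumulants are the coordinates of $\langle (A^U)^{\otimes n}\rangle$ on the permutation operators, which span the invariants by Schur--Weyl duality. The formulae in our Propositions~\ref{prop:entries} and~\ref{prop:system} belong to this line of work, as do points 3, 4 and 8 and the idea of passing to a triangular limit. See also \cite{CMSS} for point 9.

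\item Borot and Garcia-Failde \cite{BG} related cyclic products of entries to traces through monotone Hurwitz numbers, using Weingarten calculus. Bijective proofs of the corresponding relation between maps are in \cite{BCDG}. The use of geometric series in Jucys--Murphy elements comes from \cite{MN,ZJ}.

\item Lemma~\ref{lem:jucys} is due to Jucys \cite{Juc}, and the non-crossing part of Lemma~\ref{lem:joins} to Biane \cite{Bia}. We prove both in full. Grading walks on $S_n$ by the number of steps that merge two cycles is an idea found in L\'evy's work \cite{Lev}.

\item Polarisation is a classical tool for matrix invariants \cite{Pro}. Bernard and Hruza \cite{BH} extract one cyclic product from $Z$ by taking $B$ to be a cyclic shift (see \cite[Section 4.4]{LZ}). Proposition~\ref{prop:entries} may be viewed as a multilinear version of their argument.
\end{itemize}

The shortest complete proof that we can assemble from this literature uses Schur--Weyl duality to expand $\langle (A^U)^{\otimes n}\rangle$ and Biane's theorem for the limit. It also goes through Weingarten calculus, for the link with the HCIZ coefficients and the Hurwitz numbers. Our contribution is to replace both Schur--Weyl duality and Weingarten calculus by the polarisation of \eqref{eq:def}, and to derive points 4, 5 and 6 together from the elementary count \eqref{eq:count}.

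\subsection{Notations and prerequisites}\label{sec:not}

\paragraph{Partitions and permutations.} We set $m_\alpha=\prod_i m_{\alpha_i}=N^{-\ell(\alpha)}p_\alpha$ and $\kappa_\alpha=\prod_i\kappa_{\alpha_i}$. A permutation used in place of a partition stands for its cycle type. Thus $\ell(\sigma)$ is the number of cycles of $\sigma$, and $p_\sigma$, $m_\sigma$, $\kappa_\sigma$, $K_\sigma$ are class functions of $\sigma$. Permutations are composed from right to left. With $\zeta=(1\,2\cdots n)$, the \emph{genus} of $\sigma\in S_n$ is defined by
\[
2g(\sigma)=n+1-\ell(\sigma)-\ell(\sigma^{-1}\zeta)\,.
\]

\paragraph{Hurwitz numbers.} A word $t_1\cdots t_r$ in transpositions $t_i=(a_i\,b_i)$, $a_i<b_i$, is \emph{monotone} if $b_1\leq\dots\leq b_r$. The number $\Hur_g(\alpha,\beta)$ counts the tuples $(\sigma_\alpha,\sigma_\beta,t_1,\dots,t_r)$ in which $\sigma_\alpha\in\Cl_\alpha$, $\sigma_\beta\in\Cl_\beta$, the word $t_1\cdots t_r$ is monotone, and
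\begin{equation}\label{eq:hur}
\sigma_\alpha\sigma_\beta\, t_1\cdots t_r=\mathrm{id}\,,\qquad r=2g-2+\ell(\alpha)+\ell(\beta)\,.
\end{equation}

\paragraph{Invariant polynomials.} The expansion \eqref{eq:def} exists and is unique by the fundamental theorem on symmetric polynomials. Indeed, the coefficient of $z^n$ in $Z$ is a $\U(N)$-invariant polynomial in $B$, homogeneous of degree $n$. For Hermitian $B$ it is a symmetric polynomial in the eigenvalues, hence, when $n\le N$, a unique linear combination of the $p_\alpha(B)$ with $\alpha\vdash n$. A polynomial identity valid on Hermitian matrices holds on all complex matrices.

\paragraph{Characters.} This paragraph is used only in Section~\ref{sec:char} and the appendix. For $\lambda\vdash n$, let $\chi_\lambda$ be the irreducible character of $S_n$ and $s_\lambda$ the Schur polynomial. Put $\hat d_\lambda=\chi_\lambda(\mathrm{id})$ and $d_\lambda=s_\lambda(\mathbb I)$, and define
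\[
C_\lambda=\prod_{(i,j)\in\lambda}\Bigl(1+\frac{j-i}N\Bigr)\,,\qquad
\Wg=\frac1{n!^2}\sum_{\lambda}\frac{\hat d_\lambda^{\,2}}{d_\lambda}\,\chi_\lambda\,.
\]
Sums over $\lambda$ are restricted to $\ell(\lambda)\leq N$, which is automatic if $n\leq N$. The $\chi_\lambda$ are a basis of the class functions, on which we use the convolution $(f*h)(\sigma)=\sum_\tau f(\sigma\tau^{-1})h(\tau)$. We shall need Frobenius' formula, the hook-content formula and Schur orthogonality for $S_n$ and $\U(N)$ (see \cite[I.3, I.7]{Mac} and \cite[II.4]{BtD}):
\begin{gather}
p_\sigma=\sum_\lambda\chi_\lambda(\sigma)\,s_\lambda\,,\qquad\qquad d_\lambda=N^nC_\lambda\,\frac{\hat d_\lambda}{n!}\,,\label{eq:frob}\\
\chi_\lambda*\chi_\mu=\delta_{\lambda\mu}\,\frac{n!}{\hat d_\lambda}\,\chi_\lambda\,,\qquad\qquad
\bigl\langle s_\mu(A\Ud)\,s_\lambda(U)\bigr\rangle=\delta_{\lambda\mu}\,\frac{s_\lambda(A)}{d_\lambda}\,.\label{eq:orth}
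\end{gather}
Finally, $\chi_\lambda(\zeta)=(-1)^q$ if $\lambda=\lambda^{(q)}$, and $\chi_\lambda(\zeta)=0$ if $\lambda$ is not a hook \cite[I.7]{Mac}.

\section{Precursors as moments of matrix entries}\label{sec:entries}

\subsection{Polarising the definition}

Put $k_\sigma=N^{\ell(\sigma)-n}K_\sigma$ for $\sigma\in S_n$. Take the coefficient of $z^n$ in \eqref{eq:def} and write the sum over partitions as a sum over permutations. The definition becomes
\begin{equation}\label{eq:def2}
\bigl\langle(\Tr A^UB)^n\bigr\rangle=\sum_{\sigma\in S_n}k_\sigma(A)\,p_\sigma(B)\,.
\end{equation}

\begin{proposition}\label{prop:entries}
For $1\le n\leq N$ and arbitrary indices $i_a,j_a\in\{1,\dots,N\}$,
\begin{equation}\label{eq:entries}
\bigl\langle A^U_{i_1j_1}\cdots A^U_{i_nj_n}\bigr\rangle=\sum_{\sigma\in S_n}k_\sigma(A)\prod_{a=1}^n\delta_{j_a,\,i_{\sigma(a)}}\,.
\end{equation}
\end{proposition}

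\begin{proof}
Let $p_\sigma(B_1,\dots,B_n)$ be the product, over the cycles $(a\ \sigma(a)\ \sigma^2(a)\cdots)$ of $\sigma$, of the traces $\Tr(\cdots B_{\sigma^2(a)}B_{\sigma(a)}B_a)$. Consider the two multilinear forms
\[
\Bigl\langle\,\prod_{a=1}^n\Tr(A^UB_a)\Bigr\rangle\qquad\text{and}\qquad\sum_{\sigma\in S_n}k_\sigma(A)\,p_\sigma(B_1,\dots,B_n)\,.
\]
Both are symmetric in $B_1,\dots,B_n$. For the second, this is because permuting the $B_a$ amounts to conjugating $\sigma$. By \eqref{eq:def2} they agree when all the $B_a$ are equal. They therefore agree everywhere, as one sees by setting $B=\sum_a u_aB_a$ and extracting the coefficient of $u_1\cdots u_n$. Now take for $B_a$ the matrix unit $E_{j_ai_a}$. Then $\Tr(A^UB_a)=A^U_{i_aj_a}$ and $p_\sigma(B_1,\dots,B_n)=\prod_a\delta_{j_a,\,i_{\sigma(a)}}$.
\end{proof}

\subsection{Cyclic products, additivity and the Wick property}

\begin{proof}[Proof of point 9]
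Take $i_a=a$ and $j_a=\sigma(a)$ in \eqref{eq:entries}. Only the term indexed by $\sigma$ survives. If the law of $A$ is invariant, we may replace $A$ by $A^U$ in the expectation and average over $U$ first.
\end{proof}

\begin{proof}[Proof of point 1]
The integral in point 9 is a homogeneous polynomial of degree $n$ in $A$, and it is invariant by invariance of the Haar measure. It is not the zero polynomial, since \eqref{eq:system} below expresses the linearly independent $p_\beta$, $\beta\vdash n$, through equally many $K_\beta$.
\end{proof}

\begin{proof}[Proof of point 3]
If $U$ and $V$ are independent Haar unitaries, so are $V$ and $W=VU$, and $(A+B^U)^V=A^V+B^W$. Point 9 thus gives
\[
\bigl\langle k_\zeta(A+B^U)\bigr\rangle=\sum_{S\subseteq\{1,\dots,n\}}\Bigl\langle\,\prod_{a\in S}A^V_{a\zeta(a)}\Bigr\rangle\Bigl\langle\,\prod_{a\notin S}B^W_{a\zeta(a)}\Bigr\rangle\,.
\]
By \eqref{eq:entries} in degree $|S|$, the first average vanishes unless its column indices are a rearrangement of its row indices, that is, unless $\zeta(S)=S$. Since $\zeta$ is a single cycle, $S$ is then full or empty. These two terms are $k_\zeta(A)$ and $k_\zeta(B)$.
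\end{proof}

\begin{proof}[Proof of point 8]
The GUE law is invariant, so $\E\,K_\alpha(A)=N^{n-\ell}\,\E\prod_aA_{a\sigma(a)}$. The entries $A_{ab}$ with $a\leq b$ are independent and centred, with $\E|A_{ab}|^2=v^2/N$. If $a$ lies in a cycle of length other than 2, the factor $A_{a\sigma(a)}$ is independent of all the others, and the mean is zero. Otherwise $\ell=n/2$ and the product consists of $n/2$ independent factors $|A_{ab}|^2$. This gives $N^{n/2}(v^2/N)^{n/2}=v^n$.
\end{proof}

\subsection{Moments in terms of precursors}

\begin{proposition}\label{prop:system}
For $n\leq N$ and $\tau\in S_n$,
\begin{equation}\label{eq:system}
p_\tau=\sum_{\sigma\in S_n}N^{\ell(\sigma\tau^{-1})}\,k_\sigma\,.
\end{equation}
Equivalently,
\begin{equation}\label{eq:system2}
m_\tau=\sum_{\sigma\in S_n}N^{-2\gamma(\sigma,\tau)}K_\sigma\,,\qquad\text{where}\quad
2\gamma(\sigma,\tau)=n+\ell(\tau)-\ell(\sigma)-\ell(\sigma\tau^{-1})\,.
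\end{equation}
\end{proposition}

\begin{proof}
Set $j_a=i_{\tau(a)}$ in \eqref{eq:entries} and sum over $i_1,\dots,i_n$. The left-hand side becomes $\langle p_\tau(A^U)\rangle=p_\tau(A)$. On the right, the conditions $i_{\tau(a)}=i_{\sigma(a)}$ leave one free index for each cycle of $\sigma\tau^{-1}$. This is \eqref{eq:system}, and division by $N^{\ell(\tau)}$ gives \eqref{eq:system2}.
\end{proof}

\section{Topological expansion from cuts and joins}\label{sec:top}

\subsection{Walks on the symmetric group}

Multiply a permutation on the left by a transposition $(a\,b)$. If $a$ and $b$ lie in the same cycle, that cycle splits into the two complementary arcs starting at $a$ and at $b$:
\[
(a\,b)\,(a\,x_1\cdots x_p\ b\,y_1\cdots y_q)=(a\,x_1\cdots x_p)\,(b\,y_1\cdots y_q)\,.
\]
We call this step a \emph{cut}. If they lie in different cycles, the reverse happens, and we call the step a \emph{join}. An equality $\sigma=t_1\cdots t_r\,\tau$ with transpositions $t_i$ is a \emph{walk} of $r$ steps from $\tau$ to $\sigma$. If $j$ of the steps are joins, the number of cycles changes by $(r-j)-j$. Hence
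\begin{equation}\label{eq:count}
r=\ell(\sigma)-\ell(\tau)+2j\,.
\end{equation}

\begin{lemma}\label{lem:jucys}
Let $J_b=\sum_{a<b}(a\,b)$ in the group algebra $\mathbb C[S_n]$. Then
\[
\Omega:=\sum_{\rho\in S_n}N^{\ell(\rho)-n}\rho=\Bigl(1+\frac{J_n}N\Bigr)\cdots\Bigl(1+\frac{J_2}N\Bigr)\,.
\]
In particular, each $\rho$ is a product of $n-\ell(\rho)$ transpositions.
\end{lemma}

\begin{proof}
Either $\rho$ fixes $n$, or $\rho=(a\,n)\rho'$ for a unique $a<n$ and a unique $\rho'$ fixing $n$, namely with $a=\rho(n)$. In the second case the step from $\rho'$ to $\rho$ is a join, so it raises $n-\ell$ by one. By induction on $n$, each $\rho$ occurs exactly once in the expanded product, as a word of length $n-\ell(\rho)$.
\end{proof}

\begin{lemma}\label{lem:joins}
The exponent $\gamma(\sigma,\tau)$ is the least number of joins in a walk from $\tau$ to $\sigma$, and so is a non-negative integer. It is zero exactly when $\sigma$ arises by choosing a non-crossing partition of each cycle of $\tau$ and making each block a cycle, in the cyclic order inherited from $\tau$.
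\end{lemma}

\begin{proof}
A product of $r$ transpositions has at least $n-r$ cycles. Together with Lemma~\ref{lem:jucys}, this shows that the shortest walks from $\tau$ to $\sigma$ have $n-\ell(\sigma\tau^{-1})$ steps. By \eqref{eq:count} they are also the walks with fewest joins, and their number of joins is $\gamma(\sigma,\tau)$.

It remains to describe the permutations reached from $\tau$ by cuts alone. Draw each cycle of $\tau$ on its own circle. A cut splits a block into two complementary arcs of that block. These keep their cyclic order, do not cross each other, and cross nothing that the block did not cross. So cuts produce only permutations of the stated form.

Conversely, a non-crossing partition with at least two blocks has a block of consecutive points. To find one, number the points along the circle and take a block minimising $\max-\min$: a block entering one of its gaps would either cross it or have a smaller span. One cut detaches this block, and we proceed by induction on the remaining cycle.
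\end{proof}

\subsection[The moment-cumulant relation and the large $N$ limit]{The moment-cumulant relation and the large $\boldsymbol N$ limit}

\begin{proof}[Proof of point 6]
Take $\tau=\zeta$ in \eqref{eq:system2}. Since $\ell(\sigma\zeta^{-1})=\ell(\sigma^{-1}\zeta)$, we have $\gamma(\sigma,\zeta)=g(\sigma)$. Grouping the permutations by genus and cycle type gives the formula. Lemma~\ref{lem:joins} gives $g\geq0$ and $P_0=\NC$.
\end{proof}

\begin{proof}[Proof of point 4]
Apply \eqref{eq:free} to each cycle of $\tau$ and multiply. By Lemma~\ref{lem:joins}, the result is
\begin{equation}\label{eq:free2}
m_\tau=\sum_{\sigma:\ \gamma(\sigma,\tau)=0}\kappa_\sigma\,.
\end{equation}
Let $M(\epsilon)$ be the $n!\times n!$ matrix with entries $M_{\tau\sigma}=\epsilon^{\gamma(\sigma,\tau)}$, which are polynomials in $\epsilon$. Regard $K$ and $\kappa$ as vectors indexed by $S_n$. Then \eqref{eq:system2} and \eqref{eq:free2} say that
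\[
M(N^{-2})\,K=M(0)\,\kappa\,.
\]
Cuts increase the number of cycles, so $M(0)$ is triangular with unit diagonal when $S_n$ is ordered by that number. Hence $M(\epsilon)^{-1}M(0)=1+O(\epsilon)$ as $\epsilon\to0$. As the vector $\kappa(A_N)$ stays bounded, $K(A_N)=\kappa(A_N)+O(N^{-2})$.
\end{proof}

\subsection{Inversion and monotone Hurwitz numbers}

\begin{proof}[Proof of point 5]
Fix $A$, and extend $\sigma\mapsto p_\sigma(A)$ and $\sigma\mapsto k_\sigma(A)$ to linear forms $p$ and $k$ on $\mathbb C[S_n]$. Putting $\sigma=\rho\tau$ in \eqref{eq:system} shows that $p(y)=N^nk(\Omega y)$ for $y=\tau$, and hence for all $y\in\mathbb C[S_n]$.

For the $\ell^1$ norm, which is submultiplicative, $\|J_b\|=b-1<N$. Each factor in Lemma~\ref{lem:jucys} can therefore be inverted by an absolutely convergent geometric series:
\[
\Omega^{-1}=\Bigl(1+\frac{J_2}N\Bigr)^{-1}\cdots\Bigl(1+\frac{J_n}N\Bigr)^{-1}
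=\sum_{r\geq0}(-N)^{-r}\sum_{t_1\cdots t_r\ \text{monotone}}t_1\cdots t_r\,.
\]
Taking $y=\Omega^{-1}\sigma$ gives $K_\alpha=N^{n-\ell}k_\sigma=N^{-\ell}p(\Omega^{-1}\sigma)$, a sum over the monotone walks starting at $\sigma$. Suppose that such a walk has $r$ steps, of which $j$ are joins, and ends in $\Cl_\beta$. By \eqref{eq:count}, it contributes
\[
(-1)^rN^{\ell(\beta)-\ell-r}\,m_\beta=(-1)^{\ell+\ell(\beta)}\,N^{-2j}\,m_\beta\,.
\]
Set $g=j+1-\ell$. Then $g\geq1-\ell$, $\,N^{-2j}=N^{2(1-\ell-g)}$, and $r=2g-2+\ell+\ell(\beta)$. As $\sigma$ ranges over $\Cl_\alpha$, the walks with given $g$ and $\beta$ correspond bijectively to the tuples in \eqref{eq:hur}, through $\sigma_\alpha=\sigma$ and $\sigma_\beta=(t_1\cdots t_r\sigma)^{-1}$. Averaging over $\sigma\in\Cl_\alpha$ gives the stated series.
\end{proof}

The coefficient of each $m_\beta$ is thus a fixed convergent power series in $N^{-2}$. Point 5 is therefore also an asymptotic expansion along any sequence with bounded moments. For example, the walks from $(1\,2)$ in $S_2$ alternate cuts and joins, so $K_2=(m_2-m_1^2)\sum_{j\geq0}N^{-2j}$.

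\section{Character expansions and the generating function}\label{sec:char}

\begin{proof}[Proof of point 2]
In terms of class functions, \eqref{eq:system} reads $p=\omega*k$ with $\omega(\rho)=N^{\ell(\rho)}=p_\rho(\mathbb I)$. By \eqref{eq:frob}, $\omega=\sum_\lambda d_\lambda\chi_\lambda$. By \eqref{eq:orth}, convolution with $\omega$ then multiplies $\chi_\lambda$ by $n!\,d_\lambda/\hat d_\lambda=N^nC_\lambda$, while convolution with $\Wg$ multiplies it by the inverse of that number. Since $p=\sum_\lambda s_\lambda\chi_\lambda$, we get
\[
k=\Wg*p=\sum_{\lambda\vdash n}\frac{s_\lambda}{N^nC_\lambda}\,\chi_\lambda\,.
\]
Evaluating at $\sigma$ and multiplying by $N^{n-\ell}$ gives both expansions of $K_\alpha$. For $\sigma=\zeta$ only hooks contribute. On the hook $\lambda^{(q)}$, the difference $j-i$ runs through $-q,\dots,n-q-1$, which gives $C_{\lambda^{(q)}}$.
\end{proof}

\begin{proof}[Proof of point 7]
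Expand the resolvent as $\sum_{n\geq0}x^n\Tr U^n$. The Haar measure is invariant under $U\mapsto e^{\mathrm i\theta}U$, so $\Tr U^n$ pairs only with the term of degree $n$ of the exponential. Hence $\mathcal K=1+\sum_{n\geq1}c_nx^n$, where, by \eqref{eq:frob} and \eqref{eq:orth},
\begin{equation}\label{eq:cn}
c_n=\frac{N^{n-1}}{n!}\bigl\langle(\Tr A\Ud)^n\,\Tr U^n\bigr\rangle
=\frac{N^{n-1}}{n!}\sum_{\lambda}\hat d_\lambda\,\chi_\lambda(\zeta)\,\frac{s_\lambda(A)}{d_\lambda}
=\frac1N\sum_\lambda\frac{\chi_\lambda(\zeta)}{C_\lambda}\,s_\lambda(A)\,.
\end{equation}
For $n\leq N$ this is $K_n(A)$ by point 2. By point 4, each coefficient of $(\mathcal K(A_N;x)-1)/x$ then converges to the corresponding coefficient of $\mathcal R(x)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}

The argument explains why the two expansions in points 5 and 6 look alike. They come from $\Omega^{-1}$ and $\Omega$ respectively. In both, a cut costs nothing and a join costs $N^{-2}$, apart from signs. The factorisation of $K_\alpha$ at large $N$ reflects the fact that cuts never connect different cycles.

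The proof of point 3 also works with any permutation $\sigma$ in place of $\zeta$. The surviving sets $S$ are the unions of cycles of $\sigma$, so that
\[
\bigl\langle K_\sigma(A+B^U)\bigr\rangle=\sum_{S:\ \sigma(S)=S}K_{\sigma|_S}(A)\,K_{\sigma|_{S^c}}(B)\,,\qquad K_\emptyset=1\,.
\]
This is the orbit coproduct of the precursors computed in \cite[Section 5.4]{LZ}.

\appendix

\section{Uniform convergence of the generating function}\label{app}

Here we strengthen point 7 for bounded spectra. The computation with hooks is in the spirit of the one for one-part double Hurwitz numbers in \cite{GJV}.

\begin{proposition}
If all eigenvalues of $A$ have modulus at most $R$, the coefficients \eqref{eq:cn} satisfy $|c_n|\leq(6eR)^n$ for all $n,N\geq1$. Consequently, if this holds for every $A_N$ in point 7, then $(\mathcal K(A_N;x)-1)/x\to\mathcal R(x)$ uniformly on compact subsets of $|x|<\min(1,1/(6eR))$.
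\end{proposition}

\begin{proof}
The hook $\lambda^{(q)}$ labels the $q$-th exterior power of the standard representation of $S_n$ \cite[Exercise 4.6]{FH}. So $\hat d_{\lambda^{(q)}}=\binom{n-1}q$, and the characteristic polynomial of a permutation of type $\beta$ in the standard representation is
\[
\sum_{q=0}^{n-1}(-1)^qu^{n-1-q}\chi_{\lambda^{(q)}}(\beta)=\frac{\prod_i(u^{\beta_i}-1)}{u-1}\,.
\]

Suppose first that $n>N$. Schur polynomials have non-negative coefficients, so $|s_\lambda(A)|\leq R^nd_\lambda$. Then \eqref{eq:cn} gives $|c_n|\leq(2R)^nn^n/n!\leq(2eR)^n$.

Now let $n\leq N$. In the hook expansion of $c_n=K_n$, insert the Beta integral
\[
\frac1{C_{\lambda^{(q)}}}=\frac{N^n}{(n-1)!}\int_0^1u^{N-q-1}(1-u)^{n-1}\,du
\]
and the inverse Frobenius formula $s_\lambda=\frac1{n!}\sum_\beta|\Cl_\beta|\,\chi_\lambda(\beta)\,p_\beta$. This yields
\[
K_n=\frac{N^{n-1}}{(n-1)!}\sum_{\beta\vdash n}(-1)^{\ell(\beta)-1}\frac{|\Cl_\beta|}{n!}\,p_\beta\int_0^1u^{N-n}(1-u)^{n-2}\prod_i(1-u^{\beta_i})\,du\,.
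\]
We use $1-u^b\leq b(1-u)$ and $|p_\beta|\leq N^{\ell(\beta)}R^n$. Counting compositions of $n$ into $l$ parts gives $\sum_{\ell(\beta)=l}\frac{|\Cl_\beta|}{n!}\prod_i\beta_i=\frac1{l!}\binom{n-1}{l-1}$. Therefore
\[
|K_n|\leq R^n\sum_{l=1}^n\binom{n-1}{l-1}\cdot\frac{(n+l-2)!}{(n-1)!\,l!}\cdot\frac{N^{n+l-1}(N-n)!}{(N+l-1)!}\,.
\]
The second factor is at most $2^{n+l-1}$. The third is at most $N^n(N-n)!/N!\leq n^n/n!\leq e^n$. Summing over $l$ gives $|K_n|\leq2^n3^{n-1}(eR)^n\le(6eR)^n$. The last assertion follows from point 7 by dominated convergence.
\end{proof}

\end{document}
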